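# First-order definability of polyregular string transformations is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regular languages are those definable in monadic second-order logic (MSO), and one can decide which of them are definable in first-order logic (FO). Both logics also define string transformations. Filiot, Krishna and Trivedi characterised the FO-definable transformations of linear growth by aperiodic streaming transducers, and raised the corresponding decision problem. That problem was later posed for all string-to-string MSO interpretations, that is, for the polyregular functions. In this paper we prove that it is undecidable for polyregular functions. Two output letters suffice, and one may require the function to be commutative with output length $O(n^{11})$, or else to have a one-letter input alphabet. The proof imposes Diophantine equations on the order in which an interpretation enumerates its input. By the same method, the least number of pebbles needed to compute a polyregular function is not computable.

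## 1 Introduction

Finite automata recognise exactly the languages definable in monadic second-order logic. By the theorems of Schützenberger [22] and of McNaughton and Papert [21], such a language is first-order definable iff its minimal automaton is aperiodic. This result provides both a machine model for FO and an algorithm that recognises the FO-definable languages.

Courcelle [10] used logic to define transformations, by interpreting the output in finitely many copies of the input. On strings, the MSO-definable transformations in this sense are called *regular*. They are computed by two-way transducers [12] and by streaming string transducers [1]. Filiot, Krishna and Trivedi [14] showed that the FO-definable ones are captured by aperiodic 1-bounded streaming transducers. Having obtained the machine model, they asked for the algorithm.

If output positions are represented by *tuples* of input positions, one obtains MSO interpretations. These define exactly the *polyregular* functions, which are also the functions computed by pebble transducers [3, 7]. Here too the first-order fragment is robust: FO interpretations define exactly the first-order, or star-free, polyregular functions [7]. Deciding whether a given polyregular function belongs to this fragment is stated as an open problem in [19, Problem 2]. We show that no such algorithm exists.

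### 1.1 An obstruction other than periodicity

The standard example of a transformation that is not FO-definable is $a^n\mapsto a^{\lceil n/2\rceil}$ [14]. Its output length depends on the parity of $n$. Consider instead
$$f_{\mathrm{par}}:\quad a^n\ \mapsto\ \prod_{K=0}^{n} b\,a^{(n-2K)^2+n}.$$
No periodicity can be detected by counting in its output: $g\circ f_{\mathrm{par}}$ is FO-definable for every FO-definable $g$ with one output letter. Nevertheless, $f_{\mathrm{par}}$ is polyregular and not FO-definable (see Appendix B).

Intuitively, an interpretation must name the letters $b$ by input positions. MSO can name the $K$-th one by the position $|n-2K|$, using every second position twice. FO has to name it by a position at distance about $K$ from one end. If this position has $y$ letters on its left and $y'$ on its right, the interpretation must then define a set of about $(y-y')^2$ tuples. This is impossible, because the polynomials that count definable sets have no negative coefficients.

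Thus an output can restrict the order of enumeration without displaying it. We turn this observation into a general tool. For any polynomial equations, we construct a transformation whose interpretations must enumerate a certain set in an order that passes through a solution. The transformation depends only on the equations, and different solutions give different interpretations of it.

### 1.2 Main results

We prove that FO-definability of polyregular functions is undecidable (Theorem 8). This holds with two output letters, both for commutative functions given in dimension 11 and for functions with a one-letter input alphabet. In the commutative case two output letters are optimal, since the problem is decidable with one [19]. It also follows that the size of an equivalent FO interpretation, when one exists, has no computable bound.

The same tool settles pebble minimisation. For some fixed $\ell$, it is undecidable whether a given $(\ell+1)$-pebble transducer is equivalent to an $\ell$-pebble transducer (Theorem 10).

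Our constructions need superlinear growth and two output letters. They make no claim about regular transformations, for which the question was raised in [14], or about outputs over one letter.

### 1.3 Related work

Carton and Dartois [8] characterised FO-definable regular transformations by aperiodic two-way transducers. FO-definability is known to be decidable for regular transformations with origin information [2], rational functions [13], $\mathbb Z$-polyregular functions [9], and commutative polyregular functions with one output letter [19]. Our pumping property for counting functions (Proposition 1) is a variant of known facts. Polynomial behaviour under pumping is central to [9], and positivity of coefficients was studied by Karhumäki [16] and Lopez [19].

A pebble minimisation algorithm was announced in [18]. It relied on the equality of the number of pebbles with the degree of growth, which was refuted by Bojańczyk [5]; see also Kiefer, Nguyễn and Pradic [17]. Minimisation is possible for several restricted models [11]. The order that we enforce in Section 7 is that of the "inner squaring" function [4], and, as in [17], we bound the output produced while the first pebble stays in place.

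Bojańczyk, Fabiański and Stefański [6] proved that equivalence of polyregular programs is undecidable at higher-order types. Our results concern string-to-string functions and do not go through the equivalence problem.

## 2 Preliminaries

### 2.1 Strings and logic

A string $w$ is viewed as the set of its positions, with their order and one unary predicate for each letter. Throughout, $\mathcal L$ is FO or MSO over this signature. A function on strings is *commutative* if it is invariant under permuting the input letters. For a tuple of variables $x=(x_i)$ and a tuple $\beta$ of natural numbers, we write $x^\beta=\prod_i x_i^{\beta_i}$ and $|\beta|=\sum_i\beta_i$.

An *$\mathcal L$-definable set* $X$ of dimension $d$ consists of finitely many *copies*, each with an $\mathcal L$-formula having at most $d$ free position variables. On a string $w$, it denotes the set $X(w)$ of pairs made of a copy and a tuple of positions satisfying the formula of that copy. A relation between definable sets is $\mathcal L$-definable if it is given by one $\mathcal L$-formula for each choice of copies.

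An *$\mathcal L$-counting function* of degree $e$ over $X$ has the form
$$h(w,\xi)=|\{\eta\in Y(w): w\models R(\xi,\eta)\}|\qquad(\xi\in X(w)),$$
where $Y$ and $R$ are $\mathcal L$-definable and $Y$ has dimension $e$. Counting functions are closed under sums and products. A sum has the maximum of the two degrees, and a product has their sum.

### 2.2 Properties of counting functions

Let $\xi$ be a tuple of positions of $w$. A *gap* of $(w,\xi)$ is an occurrence of a factor $\sigma^t$, where $\sigma$ is a letter, that contains no position of $\xi$. Fix finitely many disjoint gaps. For a tuple $z=(z_g)$ of natural numbers, $(w,\xi)[z]$ is obtained by adding $z_g$ letters to each gap $g$, the positions of $\xi$ moving along with their letters.

We use the following standard fact [23]. For every finite set of MSO formulas there are $\tau_0,D\ge1$ such that adding $D$ letters to a gap of length at least $\tau_0$ preserves their truth values. For FO formulas one can take $D=1$.

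**Proposition 1.** *Let $h$ be an $\mathcal L$-counting function over $X$. There are $\tau,D\geq 1$, with $D=1$ if $\mathcal L=\mathrm{FO}$, such that the following hold for all disjoint gaps of length at least $\tau$, when the $z_g$ range over $D\mathbb N$.*

1. *The pair $(w,\xi)[z]$ belongs to $X$ iff $(w,\xi)$ does. In that case $h((w,\xi)[z])$ is a polynomial in $z$ with non-negative rational coefficients.*
2. *Suppose that $h(w)=|Y(w)|$ and that the polynomial has degree at least $j$ in $z_g$. Then, for every $B$, there are $z$ and $\eta\in Y(w[z])$ such that cutting at the positions of $\eta$ leaves at least $j+1$ pieces of length at least $B$ in the gap $g$, and at least one in every other gap.*

The proof is in Appendix A. One may increase $\tau$ and replace $D$ by a multiple, so finitely many counting functions can be treated together.

### 2.3 Diophantine equations

**Theorem 2** (Davis, Putnam, Robinson, Matiyasevich; see [20])**.** *There is an integer polynomial $U(t,j_1,\dots,j_\nu)$ such that it is undecidable, given $t\in\mathbb N$, whether $U(t,\cdot)$ has a zero in positive integers.*

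An *elementary system* is a finite set of equations of the forms
$$c_l=c_i+c_j,\qquad c_l=c_ic_j,\qquad c_l=t\,c_i\quad(t\in\mathbb N).$$
The zero vector satisfies every such system. We call the system *solvable* if it has a solution in $\mathbb N$ with $c_1=1$.

Solvability is undecidable for a fixed number of unknowns. Indeed, in the equation $U(t,x_1+1,\dots,x_\nu+1)=0$, move the negative terms to the other side. Then name every subterm by an unknown, writing constants as multiples of $c_1$.

## 3 Polyregular String Transformations

### 3.1 Logically definable transformations

**Definition 3.** An *$\mathcal L$-interpretation* of dimension $d$ is an $\mathcal L$-definable set $O$ of dimension $d$, with an $\mathcal L$-definable linear order and an $\mathcal L$-definable labelling by output letters. It maps $w$ to the string whose set of positions is $O(w)$. A transformation is *polyregular* if it is defined by an MSO interpretation. It is *FO-definable* if it is defined by an FO interpretation, of any dimension.

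Dimension one corresponds to the transducers of [10, 14]. An FO formula about the output translates into $\mathcal L$-formulas about the input, by substituting the defining formulas. In particular, FO interpretations are closed under composition.

### 3.2 Pebble transducers

An *$\ell$-pebble transducer* is a deterministic finite-state machine with a non-empty stack of at most $\ell$ pebbles, placed on the input between two end markers. It starts with one pebble. It can read the letters under the pebbles and compare their positions. In one step it prints a fixed string, and moves the top pebble, pushes a new pebble, or pops the top one. Thus the head counts as a pebble. These machines compute exactly the polyregular functions, and the translations are effective [3, 7].

Pebble automata recognise only regular languages [15]. Applied to strings on which two configurations are marked, this shows that reachability between configurations is MSO-definable. Hence a pebble transducer gives an MSO interpretation in which each output position is represented by the configuration that prints it, together with a bounded offset.

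Nested loops over input positions cost one pebble each. An MSO test on the loop variables can be performed by running an automaton with one further pebble.

### 3.3 Tables and constraints

A *record* with *fields* $h_1,\dots,h_s\in\mathbb N$ is the string
$$\langle h_1,\dots,h_s\rangle=b\cdot ba^{h_1+1}\cdots ba^{h_s+1}.$$
A *table* is a concatenation of records. Its records are indexed from $0$, and the *index* of a position is that of the record containing it.

**Proposition 4.**

1. *Let $X$ be an $\mathcal L$-definable set of dimension $d$ with an $\mathcal L$-definable linear order. Let $h_1,\dots,h_s$ be $\mathcal L$-counting functions of degree $e$ over $X$. Then $w\mapsto\prod_{\xi\in X(w)}\langle h_1(w,\xi),\dots,h_s(w,\xi)\rangle$ is, effectively, an $\mathcal L$-interpretation of dimension $d+e$.*
2. *For every $\mathcal L$-interpretation there are $\mathcal L$-counting functions over its output positions which, whenever the output is a table, give the index, the number of later records, and the $j$-th field of the current record, for any fixed $j$.*

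*Proof.* For (1), each $\xi$ contributes a constant number of fixed letters, and one letter $a$ for each pair $(\xi,\eta)$ counted by an $h_j$. Order these first by $\xi$, then by their place in the record, and inside a field by copy and lexicographically. For (2), records begin exactly where a factor $bba$ begins. Each quantity is therefore the size of a set of output positions that is FO-definable from the given one. ∎

In our constructions, the input determines a number $m$, a finite set of *types*, and a *size* $n_i$ for each type $i$. Each type also has a *capacity* $M_i\in\{1,m\}$. The output is a table of $P$ records, where
$$p_i=M_in_i,\qquad P=\sum_i p_i .$$
Such a table can be produced by enumerating a set with $p_i$ elements of type $i$. At each moment, $k_i$ elements of type $i$ have been enumerated and $k_i'$ remain. The index $K$ of the current record then satisfies
$$K=\sum_i k_i,\qquad p_i=k_i+k_i'. \tag{1}$$
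The fields will be polynomials in $K$, and will not mention the individual $k_i$. We nevertheless want them to express conditions on the $k_i$.

**Definition 5.** We use variables $k_i,k_i',n_i$ of type $i$, and untyped variables, such as $m$, called *parameters*. The *multidegree* of a monomial lists, for each type, its total degree in the variables of that type. A *constraint* is an integer polynomial $G$ in the $k_i$, the $n_i$ and the parameters, all of whose monomials have the same multidegree. The *weight* of a polynomial is its degree when each $k_i$ and $k_i'$ counts twice and every other variable counts once.

**Lemma 6** (Encoding)**.** *From a constraint $G$ of multidegree $\alpha$ one can compute an integer polynomial $q_G$ in $K$, $P$, the $n_i$ and the parameters, homogeneous of degree $|\alpha|$ in $K,P,(n_i)$, such that under the relations (1)*
$$q_G=|\alpha|!\,G+J_G .$$
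*Here $J_G$ is a polynomial in the $k_i,k_i',n_i$ and the parameters with the following properties.*

1. *Its coefficients are natural numbers, and its weight is at most that of $G$.*
2. *None of its monomials has multidegree $\alpha$.*
3. *The types with $\alpha_i=0$ occur in it only through the sum of their $k_i$ and the sum of their $k'_i$.*

*Proof.* Write $G$ as a sum of terms $\pm\pi\,k^\beta n^{\alpha-\beta}$, where $\pi$ is a monomial in the parameters with a positive integer coefficient. Fix one term and let $d=|\beta|$. For $|\gamma|=d$, let $\rho_\gamma=d!/\prod_i\gamma_i!$. The multinomial theorem gives
$$
\begin{aligned}
K^d&=\phantom{-}\rho_\beta k^\beta+\sum_{\gamma\ne\beta}\rho_\gamma\,k^\gamma,\\
P^d-K^d-\rho_\beta p^\beta&=-\rho_\beta k^\beta+\sum_{\gamma\neq\beta}\rho_\gamma\big((k+k')^\gamma-k^\gamma\big).
\end{aligned}
$$
Use the first identity if the term is positive, and the second if it is negative. Multiply it by $(|\alpha|!/\rho_\beta)\,\pi\,n^{\alpha-\beta}$, noting that $\rho_\beta$ divides $|\alpha|!$. Then sum over all terms.

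The left-hand sides, with $p_i$ written as $M_in_i$, add up to a polynomial $q_G$ of the required form. The first summands on the right add up to $|\alpha|!\,G$. Let $J_G$ be the rest.

Property 1 is immediate from the two identities. Property 2 holds because the summand for $\gamma$ has multidegree $\alpha-\beta+\gamma\ne\alpha$. For property 3, the two sums over $\gamma\neq\beta$ are polynomials in $\sum_i k_i$, $\sum_i k_i'$ and the variables of the types with $\beta_i>0$. ∎

**Example 7.** Take two types of capacity 1 and $G=k_1n_2-k_2n_1$. Then
$$q_G=2Kn_2+2n_1(P-K-n_2)=2G+2(k_2n_2+k_1'n_1).$$
If all elements of type 1 are enumerated first, then $G$ is $k_1n_2$ in the first phase and $k_2'n_1$ in the second. So $q_G$ is a counting function for this enumeration.

Equations give rise to constraints as follows. Let $E$ be an integer polynomial in parameters and in unknowns $c_i$, of degree $\delta_i$ in $c_i$. Put $\widehat E=n^\delta E\big((k_i/n_i)_i\big)$. This is a constraint of multidegree $\delta$ and weight $|\delta|+\deg E$. It satisfies
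$$\widehat E=n^\delta E(c)\quad\text{whenever } k_i=c_in_i \text{ for all } i \text{ with }\delta_i>0. \tag{2}$$

### 3.4 The two undecidability theorems

**Theorem 8.** *It is undecidable whether a given MSO interpretation defines an FO-definable transformation. This holds for the output alphabet $\{a,b\}$ under either of the following restrictions:*

1. *the input alphabet is fixed, the dimension is $11$, and the transformation is commutative;*
2. *the input alphabet has one letter, and the dimension is a fixed constant.*

Part 1 follows from Lemma 11 (Section 4) and Lemma 12 (Section 5). Part 2 follows from Lemma 14 (Section 6).

**Corollary 9.** *For MSO interpretations that define FO-definable transformations, the size of a smallest equivalent FO interpretation has no computable bound.*

*Proof.* Such a bound would leave finitely many candidates, and each wrong candidate fails on some input. Non-definability in FO would then be semi-decidable. By Lemmas 11 and 12, so would be unsolvability of elementary systems. Since solvability is semi-decidable, it would be decidable. ∎

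**Theorem 10.** *There is a number $\ell$ such that it is undecidable whether a given $(\ell+1)$-pebble transducer is equivalent to some $\ell$-pebble transducer.*

This follows from Lemmas 15 and 16 (Section 7).

## 4 From solutions to FO interpretations

Let $S$ be an elementary system with unknowns $c_1,\dots,c_{r-2}$. In this section we define a commutative transformation $f_S$ and prove the following lemma.

**Lemma 11.** *One can compute from $S$ an MSO interpretation of dimension $11$ that defines $f_S$. If $S$ is solvable, then $f_S$ is FO-definable.*

### 4.1 The transformation $f_S$

We add two unknowns $c_{r-1},c_r$ and a parameter $m$. Let $\mathcal E$ contain the difference of the two sides of each equation of $S$, together with
$$c_r^2-c_r\qquad\text{and}\qquad(c_1-1)(2c_{r-1}+c_r-m).$$
A common zero of $\mathcal E$ in $\mathbb N$ thus solves $S$ with $c_1=1$, or has $c_{r-1}=\lfloor m/2\rfloor$. The second option will always be available in MSO, but in FO only for bounded $m$.

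The input alphabet is $\{\#,\sigma_0,\dots,\sigma_r\}$. Let $m$ be the number of letters $\#$, and $n_i$ the number of letters $\sigma_i$. The types are $0,\dots,r$. Type $0$ has capacity $1$ and the others have capacity $m$, so
$$P=n_0+m(n_1+\dots+n_r).$$
Let $G_1,\dots,G_s$ list the constraints
$$\pm\,k_0(n_0-k_0)\,\widehat E\qquad(E\in\mathcal E),$$
with both signs. Every $E\in\mathcal E$ has total degree at most $2$ and $|\delta|\le3$. So these constraints have weight at most $4+5=9$. We define
$$f_S(w)=\prod_{K=0}^{P-1}\big\langle q_{G_1}(K,P,n,m),\dots,q_{G_s}(K,P,n,m)\big\rangle .$$
The proof below shows in particular that all fields are non-negative.

### 4.2 Construction of the interpretations

*Proof of Lemma 11.* Suppose that $Z_1,\dots,Z_r$ are $\mathcal L$-definable sets of $\#$-positions such that, on every input, the numbers $c_i=|Z_i|$ and $m$ form a common zero of $\mathcal E$. We construct an $\mathcal L$-interpretation for $f_S$.

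Let $X_0$ be the set of $\sigma_0$-positions. For $i\geq1$, let $X_i$ be the set of pairs $(x,y)$ of a $\#$-position and a $\sigma_i$-position. Thus $|X_i|=p_i$. Call $(x,y)\in X_i$ *early* if $x\in Z_i$. Order $X=\bigcup_i X_i$ by putting the early pairs first, then $X_0$, then the remaining pairs, each part in lexicographic order.

For $\xi\in X$, let $k_i$ be the number of elements of $X_i$ strictly before $\xi$, and $k_i'$ the number of its other elements. These are $\mathcal L$-counting functions of degree $2$. They satisfy (1), where $K$ is the rank of $\xi$.

Every constraint vanishes at every $\xi$. If $\xi\notin X_0$, then $k_0\in\{0,n_0\}$. If $\xi\in X_0$, then $k_i=c_in_i$ for all $i\geq 1$, and $\widehat E=0$ by (2).

By Lemma 6, the $j$-th field of record $K$ therefore equals $J_{G_j}$. This polynomial has natural coefficients and weight at most $9$, so it is an $\mathcal L$-counting function of degree $9$ over $X$. Proposition 4 gives an $\mathcal L$-interpretation of dimension $11$.

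It remains to choose the sets $Z_i$. In MSO, let $Z_{r-1}$ contain the second, fourth, … occurrences of $\#$. Let $Z_r$ consist of the last occurrence if $m$ is odd, and be empty otherwise. Let all other sets be empty. This gives a common zero of $\mathcal E$ for every $S$.

Suppose now that $S$ has a solution $(c_1,\dots,c_{r-2})$ with $c_1=1$, and let $B$ be its largest entry. If $m\ge B$, let $Z_i$ consist of the first $c_i$ occurrences of $\#$ for $i\le r-2$, and let $Z_{r-1}=Z_r=\emptyset$. If $m<B$, use the sets of the previous paragraph. Since $B$ is a constant, these sets are FO-definable. ∎

## 5 From FO interpretations to solutions

This section proves the converse, in a slightly stronger form needed in Section 6.

**Lemma 12.** *Suppose that some FO interpretation agrees with $f_S$ on all strings $\#^m\sigma_0^{n_0}\cdots\sigma_r^{n_r}$ whose exponents are all sufficiently large. Then $S$ is solvable.*

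An arbitrary interpretation need not enumerate the set $X$ of Section 4, so the numbers $k_i$ have no direct meaning for it. We recover them from the rate at which the index of an output position grows under pumping.

### 5.1 Slopes

We work in the setting of Section 3.3. A gap *has type $i$* if adding a letter to it increases $n_i$ by one, and leaves the types, the other sizes and the parameters unchanged.

**Lemma 13** (Slopes)**.** *Let $T$ be an $\mathcal L$-interpretation, and let $o$ be an $\mathcal L$-definable map from an $\mathcal L$-definable set $X$ to the output positions of $T$. There are $\tau,D$, depending only on these data and with $D=1$ for FO, with the following property.*

*Let $\xi\in X(w)$, and take disjoint gaps $g$ of length at least $\tau$ and of types $i(g)$. Suppose that $T$ outputs a table of $P$ records on every $w[z]$.*

1. *For $z_g\in D\mathbb N$, the index of $o((w,\xi)[z])$ is $K_0+\sum_g\kappa_gz_g$. The numbers $\kappa_g$, called its slopes, satisfy $0\le\kappa_g\le M_{i(g)}$.*
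2. *Suppose also that, for a fixed $j$ and a constraint $G$, the $j$-th field of record $K$ in these tables is always $q_G(K,P,n)$. Then the substitution*
$$k_i=\sum_{i(g)=i}\kappa_gz_g,\qquad n_i=\sum_{i(g)=i}z_g \tag{3}$$
*turns $G$ into a polynomial in $z$ with non-negative coefficients.*

*Proof.* The index $K$ and the number $P-1-K$ of later records are counting functions over $X$. Take $\tau,D$ from Proposition 1 for these two functions. Both are then polynomials in $z$ with non-negative coefficients. Their sum is a constant plus $\sum_g M_{i(g)}z_g$. This proves the first claim.

The $j$-th field is also a counting function, though it may need larger constants $\tau',D'$, where we take $D'$ to be a multiple of $D$. Choose $z^0$, with entries in $D\mathbb N$, that makes all gaps longer than $\tau'$. Consider $q_G(K,P,n)$ evaluated at $z^0+z$, as a polynomial in $z$. By Proposition 1 it agrees with a polynomial with non-negative coefficients whenever all $z_g\in D'\mathbb N$. So its own coefficients are non-negative.

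Let $\alpha$ be the multidegree of $G$. The polynomial $q_G$ is homogeneous of degree $|\alpha|$, and $K,P,n_i$ are affine in $z$. Hence the part of degree $|\alpha|$ in $z$ is obtained by replacing $K,P,n_i$ by their linear parts. These linear parts satisfy (1) with the substitution (3) and
$$k'_i=\sum_{i(g)=i}(M_i-\kappa_g)z_g .$$
So the part of degree $|\alpha|$ is $|\alpha|!\,G+J_G$ under this substitution.

Give $z_g$ the type $i(g)$. The substitution preserves multidegrees. By Lemma 6, the monomials of multidegree $\alpha$ are exactly those of $|\alpha|!\,G$. Their coefficients are therefore non-negative. ∎

### 5.2 Extracting a solution

*Proof of Lemma 12.* On the inputs under consideration, the first positions of records form an FO-definable set of size $P$, and $P$ has degree one in $n_0$. By Proposition 1(2), there is such an input, with exponents $m,n_0,\dots,n_r$, and a first position $\xi$ of a record with the following gaps, all as long as we wish:

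- one in the block of $\#$;
- two in the block of $\sigma_0$, separated by a position of $\xi$;
- one in the block of each $\sigma_i$, for $i\ge1$.

Add $u$, then $y$ and $y'$, and then $z_i$ letters to these gaps, respectively. The number of records becomes
$$P=n_0+y+y'+(m+u)\sum_{i\geq1}(n_i+z_i).$$
Let $K$ be the index of $\xi$. By Proposition 1, both $K$ and $P-1-K$ are polynomials with non-negative coefficients, for all natural values of the variables. Hence
$$K=K_0+K_1u+\kappa y+\kappa'y'+\sum_{i\geq 1}(c_i+\varepsilon_iu)\,z_i,$$
where each coefficient lies between $0$ and the corresponding coefficient of $P$. The polynomial $K$ takes integer values and has degree at most one in each variable. Its coefficients are thus finite differences of integers. So $c_i\in\mathbb N$ and $\kappa,\kappa',\varepsilon_i\in\{0,1\}$.

The choices $(y,y')=(1,0)$ and $(y,y')=(0,1)$ give the same input string but different tuples. These tuples start different records, so $\kappa\neq\kappa'$.

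Now fix $u\in\mathbb N$ and apply Lemma 13 to the remaining gaps. Since $\{\kappa,\kappa'\}=\{0,1\}$, the substitution (3) turns $k_0(n_0-k_0)$ into $yy'$. By (2), it turns the two constraints of $E\in\mathcal E$ into
$$\pm\,E(c+\varepsilon u,\ m+u)\cdot yy'z^\delta .$$
Both have non-negative coefficients. Therefore $(c+\varepsilon u,\,m+u)$ is a common zero of $\mathcal E$ for every $u\in\mathbb N$.

The polynomial $c_r^2-c_r$ forces $\varepsilon_r=0$. The second factor of the last polynomial of $\mathcal E$ then takes the value
$$2c_{r-1}+c_r-m+(2\varepsilon_{r-1}-1)\,u .$$
Since $2\varepsilon_{r-1}-1\ne0$, this value is non-zero for some $u\in\{0,1\}$. For this $u$ we have $c_1+\varepsilon_1u=1$, so $c+\varepsilon u$ solves $S$. ∎

Lemmas 11 and 12 show that $f_S$ is FO-definable iff $S$ is solvable. Since $r$ can be fixed, this proves Theorem 8(1).

## 6 From commutative inputs to one input letter

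Positions $x_1<\dots<x_{r+1}$ of $a^n$ cut the remaining letters into $r+2$ factors. Let $v=(v_1,\dots,v_{r+2})$ be their lengths, and let $W_v=\#^{v_1}\sigma_0^{v_2}\cdots\sigma_r^{v_{r+2}}$. Define
$$F_S(a^n)=\prod_{x_1<\dots<x_{r+1}} b\,\langle v_1,\dots,v_{r+2}\rangle\,f_S(W_v),$$
with the product taken in lexicographic order. We call $b\langle v\rangle$ a *header*. Headers begin exactly where a factor $bbb$ begins.

**Lemma 14.** *One can compute an MSO interpretation of dimension $r+12$ for $F_S$. Moreover, $F_S$ is FO-definable iff $S$ is solvable.*

*Proof.* The string $W_v$ is FO-definable inside $a^n$ from $x_1,\dots,x_{r+1}$. So an $\mathcal L$-interpretation of $f_S$ yields one of $F_S$, with $r+1$ more coordinates. With Lemma 11, this gives the first claim and the "if" direction.

Conversely, let $T$ be an FO interpretation of $F_S$. There are $\binom n{r+1}$ headers. By Proposition 1(2), on some input $a^n$, the first position $\xi$ of some header has $r+2$ arbitrarily long gaps, pairwise separated by positions of $\xi$. Add $z_g$ letters to gap $g$.

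The fields $v_i$ of this header are FO-counting functions of $\xi$, and hence integer-valued polynomials in $z$ with non-negative coefficients. Their sum is a constant plus $\sum_gz_g$. So they are affine, and each $z_g$ occurs in exactly one $v_i$, with coefficient $1$.

No $v_i$ contains two of the variables. Otherwise, adding one letter to either of the two gaps would give two different headers with the same fields in the same output. After renumbering the gaps, we thus have $v=v^0+z$ for a fixed $v^0$.

There is an FO interpretation that maps $W_{v^0+z}$ to the marked string $(a^n,\xi)[z]$. It removes $v^0_i$ letters from the $i$-th block, permutes and relabels the blocks, and inserts fixed factors. Compose it with $T$. Then keep only the positions after the marked header and before the next header, or before the end if there is none. This FO interpretation maps $W_v$ to $f_S(W_v)$ for all $v\ge v^0$. By Lemma 12, $S$ is solvable. ∎

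## 7 From Diophantine equations to the number of pebbles

Fix the polynomial $U$ of Theorem 2. For $t\in\mathbb N$ we construct a transformation $g_t$ whose constraints enforce an order of enumeration that costs an extra pebble. A zero of $U(t,\cdot)$ lifts this restriction.

### 7.1 The transformation $g_t$

The input alphabet is $\{\#,\sigma_0,\dots,\sigma_\nu\}$, and $m$ is again the number of letters $\#$. For $1\le j\le m$, *group $j$* is the maximal $\#$-free factor just before the $j$-th $\#$. The types are the pairs $(i,j)$ with $0\le i\le\nu$ and $1\le j\le m$. The size $n_{i,j}$ is the number of letters $\sigma_i$ in group $j$. The types $(0,j)$ have capacity $m$, and the others have capacity $1$.

For $m\ge2$, let $\mathcal E_m$ consist of the following polynomials in unknowns $c_{i,j}$, where $j_1,\dots,j_\nu$ are treated as parameters in the factor $U$:
$$c_{i,1}-c_{i,m}-1\qquad(1\le i\le\nu),$$
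$$U(t,j_1,\dots,j_\nu)\prod_{i=1}^\nu(c_{i,j_i}-c_{i,j_i+1})\qquad(1\le j_1,\dots,j_\nu<m).$$
These polynomials have a common real zero iff $U(t,\cdot)$ has a zero in $\{1,\dots,m-1\}^\nu$. Indeed, a common zero has $c_{i,1}\neq c_{i,m}$, so for each $i$ there is $j_i$ with $c_{i,j_i}\neq c_{i,j_i+1}$. Then $U(t,j_1,\dots,j_\nu)=0$. Conversely, given such a zero of $U(t,\cdot)$, put $c_{i,j}=1$ for $j\le j_i$ and $c_{i,j}=0$ otherwise.

Let $V_{j,j'}=(m\,n_{0,j}-k_{0,j})\,k_{0,j'}$. The constraints are
$$\pm\,V_{j,j'}\,\widehat E\qquad(1\le j<j'\le m,\ E\in\mathcal E_m), \tag{4}$$
$$(k_{0,j}-u\,n_{0,j})^2\qquad(1\le j,u\le m), \tag{5}$$
where $u$ is a parameter. They form finitely many families. We list them family by family, in lexicographic order of their indices.

For a constant $e$ chosen below, we define
$$g_t(w)=\prod_{K=0}^{P-1}\big\langle\,|w|^e,\ (q_G(K,P,n))_G\,\big\rangle ,$$
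where $G$ runs through this list.

### 7.2 Upper bounds

**Lemma 15.** *There is $e$, independent of $t$, such that one can compute from $t$ an $(e+3)$-pebble transducer for $g_t$. If $U(t,\cdot)$ has a zero in positive integers, then $e+2$ pebbles suffice.*

*Proof.* Let $X_{0,j}$ be the set of pairs $(x,y)$ of a $\#$-position and a $\sigma_0$-position of group $j$. For $i\geq1$, let $X_{i,j}$ be the set of $\sigma_i$-positions of group $j$. We consider two enumerations of the union $X$ of these sets, and define $k_{i,j},k_{i,j}'$ as in Section 4.2.

The *first enumeration* lists $X_{0,1},\dots,X_{0,m}$ one after the other, each in lexicographic order, and then the remaining elements from left to right. It uses three nested loops, over $j$, $x$ and $y$. All $V_{j,j'}$ vanish throughout.

The *second enumeration* needs a zero $(j_1,\dots,j_\nu)$ of $U(t,\cdot)$ with all $j_i<m$. It first lists the elements of the sets $X_{i,j}$ with $i\geq 1$ and $j\le j_i$, from left to right. It then lists all pairs $(x,y)$ in lexicographic order, and finally the remaining elements. It uses only two nested loops. In the first and last phases all $V_{j,j'}$ vanish. In the middle phase all $\widehat E$ vanish, by (2).

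So the constraints (4) vanish in both cases. Represent the indices of a constraint by $\#$-positions, so that their values are counting functions of degree one. Both enumerations list $X_{0,j}$ lexicographically. Hence $|k_{0,j}-u\,n_{0,j}|$ is the size of the symmetric difference of two definable initial segments of $X_{0,j}$. The constraints (5) are therefore counting functions of degree $4$.

By Lemma 6, in particular its property 3, the fields $q_G$ of each family are given by a single counting function of the current element and the indices. Its degree is bounded in terms of $U$ alone. So there is $e$, depending neither on $t$ nor on the zero, such that $e-1$ nested loops with MSO tests print all these fields. The field $|w|^e$ needs $e$ loops and no test. Thus $e$ additional pebbles print the record of the current element.

The first enumeration now gives an $(e+3)$-pebble transducer. If $U(t,\cdot)$ has a zero, use the second enumeration when $m>\max_i j_i$. For the finitely many other values of $m$, use the first and keep $j$ in the state. This needs $e+2$ pebbles. ∎

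### 7.3 The lower bound

**Lemma 16.** *If $U(t,\cdot)$ has no zero in positive integers, then no $(e+2)$-pebble transducer computes $g_t$.*

*Proof.* Suppose that $T$ is such a transducer, with set of states $Q$. Cut its run at the configurations with exactly one pebble. The *segment* of such a configuration is the output printed from it until the next one, or until the end of the run. Call the configuration *active* if it is reached and its segment is non-empty.

For an active configuration $\xi$, let $A(\xi)\le B(\xi)$ be the indices of the first and last positions of its segment. The segments cover the output, so
$$P\le\sum_{\xi\text{ active}}\big(B(\xi)-A(\xi)+1\big). \tag{6}$$
No configuration repeats in a terminating run. Hence a segment has length $O(|w|^{e+1})$, while every record is longer than $|w|^e$. So there is a constant $C$ with
$$0\le B(\xi)-A(\xi)\le C|w|. \tag{7}$$

By Section 3.2, the set of active configurations is MSO-definable, and so are the maps to the first and last positions of their segments. Let $\tau,D$ be given by Lemma 13 for both maps. By Proposition 1, we may also assume that being active is invariant under pumping with these constants. Note that $C,\tau,D$ depend only on $T$.

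Fix $m>\max(C,1)$. For $z\in D\mathbb N$, let
$$w_z=\big(\sigma_0^{3\tau+z}\sigma_1^{3\tau}\cdots\sigma_\nu^{3\tau}\,\#\big)^m .$$
Call a position *inner* if it lies in a block of $\sigma_0$ and has at least $\tau$ letters of that block on each side. Call all other positions, including the end markers, *outer*. There are $m(\tau+z)$ inner positions. There are at most $C_1m$ outer positions, where $C_1$ depends neither on $m$ nor on $z$. We bound $B-A$ in each case.

**Outer positions.** An active configuration at an outer position of $w_z$ comes from one on $w_0$, by pumping the middle thirds of the blocks of $\sigma_0$. Fix such a configuration on $w_0$. Take these middle thirds as gaps, and also one gap of length $\tau$ in every block of $\sigma_i$ for $i\geq1$. There is then one gap of each type. Let $\kappa_{i,j}$ and $\lambda_{i,j}$ be the slopes of $A$ and $B$.

Lemma 13, applied to (4) with both signs, gives
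$$(m-\kappa_{0,j})\,\kappa_{0,j'}\,E(\kappa)=0\qquad(j<j',\ E\in\mathcal E_m).$$
The polynomials of $\mathcal E_m$ have no common real zero. So for all $j<j'$ we have $\kappa_{0,j}=m$ or $\kappa_{0,j'}=0$. The same holds for $\lambda$. Pumping a single gap in (7) also gives
$$0\le\lambda_{0,j}-\kappa_{0,j}\le C .$$

At most two of these differences are non-zero. Indeed, suppose that they are non-zero at $j<j'<j''$. Then $\kappa_{0,j}<m$, which forces $\kappa_{0,j'}=0$. Also $\lambda_{0,j''}>0$, which forces $\lambda_{0,j'}=m$. The difference at $j'$ is then $m>C$, a contradiction. Consequently, on $w_z$,
$$B-A\le 2Cz+O(1),$$
where the last term may depend on $m$ but not on $z$.

**Inner positions.** Let $\xi$ be an active configuration at an inner position of $w_z$, in group $j$. Take as gaps the two parts of its block on either side of it. Let $y,y'$ be the corresponding variables, and $\kappa,\kappa'\in[0,m]$ the slopes of $A$. By Lemma 13, applied to (5), the polynomial
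$$\big((\kappa-u)y+(\kappa'-u)y'\big)^2$$
has non-negative coefficients for $u=1,\dots,m$. So no integer lies strictly between $\kappa$ and $\kappa'$, and $|\kappa-\kappa'|\le1$.

Adding $D$ letters to one gap or to the other gives two distinct active configurations on the same string. Call them $\xi_1$ and $\xi_2$, in the order of the run. Then $B(\xi_1)\le A(\xi_2)$, and hence
$$B(\xi_1)-A(\xi_1)\le A(\xi_2)-A(\xi_1)=D\,|\kappa-\kappa'|\le D .$$
The function $B-A$ is affine and non-negative on $(D\mathbb N)^2$, so it does not decrease under pumping. Therefore $B(\xi)-A(\xi)\le D$.

**Counting records.** On $w_z$ we have $P\ge m^2z$. Insert the two bounds into (6), divide by $z$, and let $z$ tend to infinity. We obtain
$$m^2\le|Q|\,(2CC_1+D+1)\,m .$$
The constants do not depend on $m$, so this fails for large $m$. ∎

By Lemmas 15 and 16, $g_t$ is computable with $e+2$ pebbles iff $U(t,\cdot)$ has a zero in positive integers. This proves Theorem 10 with $\ell=e+2$.

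## Appendix A. Proof of Proposition 1

Let $h$ be given by a set $Y$ of dimension $e$ and a relation $R$. Take $\tau_0,D$ as in Section 2.2 for the formulas defining $X$, $Y$ and $R$, and put $\tau=(e+1)(\tau_0+D)$. Membership in $X$ is invariant by the choice of $\tau_0$ and $D$.

Consider a candidate $\eta$ on $(w,\xi)[z]$, that is, a copy of $Y$ with a tuple of positions. Its positions cut each gap into at most $e+1$ possibly empty pieces. Call a piece *long* if its length is at least $\tau_0$. The *reduced length* of a long piece is the number in $[\tau_0,\tau_0+D)$ congruent to its length modulo $D$. The reduced length of any other piece is its length. The *shape* of $\eta$ records:

- its copy, and the places of its coordinates that lie outside the gaps;
- the gap of each other coordinate, and the order and equalities between these coordinates;
- the reduced lengths of all pieces.

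There are finitely many shapes, independently of $z$. Whether $\eta$ is counted by $h$ depends only on its shape. Indeed, shortening all pieces to their reduced lengths preserves the relevant formulas, and gives a marked string determined by the shape.

Fix a shape and a gap $g$ of original length $t_g\ge\tau$. Let $l_g$ be the sum of the reduced lengths of its pieces, plus the number of positions of $\eta$ in it. Then
$$l_g\le(e+1)(\tau_0+D-1)+e<t_g .$$
So the shape occurs only if every gap $g$ has a long piece and satisfies $l_g\equiv t_g\pmod D$.

Suppose that this is the case, and that $g$ has $j_g+1$ long pieces. A candidate of this shape is obtained by distributing, for each $g$, exactly $u_g=(t_g-l_g+z_g)/D$ blocks of $D$ letters among the long pieces of $g$. The number of candidates is therefore
$$\prod_g\binom{u_g+j_g}{j_g}=\prod_g\frac{(u_g+1)\cdots(u_g+j_g)}{j_g!}.$$
This is a polynomial in $z$ with non-negative coefficients, of degree $j_g$ in $z_g$. Summing over the counted shapes proves the first claim.

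Under the hypothesis of the second claim, some counted shape that occurs has $j_g\ge j$. It has a long piece in every gap. Take a tuple of this shape and lengthen all its long pieces by a large multiple of $D$. ∎

## Appendix B. $f_{\mathrm{par}}$ is not FO-definable

**Proposition 17.** *The transformation $f_{\mathrm{par}}$ has an MSO interpretation of dimension $3$ and is not FO-definable. For every FO-definable $g$ with one output letter, $g\circ f_{\mathrm{par}}$ is FO-definable.*

*Proof.* The sequence $|n-2K|$ lists the positions $j\equiv n\pmod 2$ in decreasing order, then $0$ if $n$ is even, then the same positions in increasing order. This is an MSO-definable ordered set of dimension one, over which $j^2+n$ is a counting function of degree two. This gives the MSO interpretation, as in Proposition 4.

Suppose that $f_{\mathrm{par}}$ has an FO interpretation. There are $n+1$ letters $b$. By Proposition 1(2), one of them is represented by a tuple with two long gaps, separated by one of its positions. Add $y$ and $y'$ letters to these gaps. As in Section 5.2, the number of earlier letters $b$ is $K_0+\kappa y+\kappa'y'$ with $\{\kappa,\kappa'\}=\{0,1\}$. The length of the following run of $a$ is a counting function, and its quadratic part is $(y-y')^2$. This contradicts Proposition 1.

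Now let $g$ be FO-definable with one output letter. Its output length is the size of an FO-definable set $Y$. Write $f_{\mathrm{par}}(a^n)$ as a product of $n+1$ factors $ba^{t_K}$, and note that every $t_K$ is at least $n$. For large $n$, classify the tuples of positions of this string by their shapes, as in Appendix A, in the successive factors that they meet. Also record, up to a threshold, the numbers of untouched factors before, between and after these.

Membership in $Y$ depends only on the class. Indeed, every untouched factor can be shortened to $ba^{\tau_0}$, and FO formulas of bounded quantifier rank do not distinguish large powers of a string [23].

Once the indices $K_1<\dots<K_j$ of the touched factors are fixed, the number of tuples in a class is a polynomial in $t_{K_1},\dots,t_{K_j}$, and hence in $K_1,\dots,K_j,n$. Summing over the indices allowed by the class amounts to summing a polynomial over the natural solutions of an equation $u_0+\dots+u_l=n-\text{const}$. For large $n$, the result is a polynomial in $n$.

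Thus $|g(f_{\mathrm{par}}(a^n))|$ eventually agrees with a polynomial $H(n)$. For $N$ large enough, all forward differences $\Delta^jH(N)$ are natural numbers, and
$$H(n)=\sum_j\Delta^jH(N)\binom{n-N}{j}.$$
For $n\ge N$ this is an FO-counting function. The finitely many shorter inputs can be treated separately in FO. ∎
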